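\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Random Cayley graphs have Gaussian eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

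\begin{document}

\begin{abstract}
Do the large eigenspaces of a typical Cayley graph contain unusually flat functions? We show that in almost every Cayley graph on a large nonabelian finite simple group, \emph{every} nonconstant eigenfunction that generates an irreducible representation has a nearly Gaussian value distribution, and that this covers the entire second eigenspace. In particular, almost none of these graphs has a bounded eigenbasis. With Gaussian edge weights the conclusion holds for all nonconstant eigenfunctions, so Berry's prediction for the value distribution holds in every eigenbasis.

For Gaussian weights on an arbitrary finite group, we show that with high probability all normalized eigenfunctions belonging to a given $d$-dimensional irreducible representation have supremum norm $\gtrsim\sqrt{\log d}$. It follows that a group whose weighted Cayley graphs typically have $C$-bounded eigenbases has an abelian subgroup of index $e^{O(C^2)}$. Both bounds are best possible up to the implied constants.
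\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian eigenfunctions}

Berry's random wave conjecture~\cite{Ber77} predicts that the values of an eigenfunction of a chaotic system follow a Gaussian law. Statements of this kind are known for Wigner matrices~\cite{BY17} and for random regular graphs and their relatives~\cite{BS19,DM26}. Cayley graphs pose a different problem. On a nonabelian group the eigenvalues have high multiplicity, so there are many eigenbases, and they need not resemble each other. For instance, a random vector in a large eigenspace of the hypercube looks Gaussian, yet the same eigenspace has a basis of $\pm1$-valued functions.

Sah, Sawhney, and Zhao~\cite{SSZ22}, prompted by a question of Naor, asked how flat the best eigenbasis can be. With the normalization below, they proved that every Cayley graph on $n$ vertices has an eigenbasis bounded by $O(\sqrt{\log n})$. They also designed graphs on hyperoctahedral groups that require $\gtrsim\sqrt{\log n}/\log\log n$. Later work showed that a \emph{randomly chosen} eigenbasis is equidistributed~\cite{MTZ23,NSSZ23} and has Gaussian statistics~\cite{BL24} when the multiplicities are large. As the hypercube shows, such results say little about the best eigenbasis.

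\begin{question}\label{qn:main}
In a typical Cayley graph, can the freedom inside the eigenspaces be used to find bounded eigenfunctions, or even non-Gaussian ones?
\end{question}

Throughout, $G$ is a finite group of order $n$, and norms and inner products of functions on $G$ are taken with respect to the uniform probability measure. Eigenfunctions are real-valued unless stated otherwise. We call $f$ \emph{normalized} if $\norm f_2=1$, and an orthonormal basis is \emph{$C$-bounded} if its elements satisfy $\norm f_\infty\le C$. A normalized $f$ is \emph{$\epsilon$-Gaussian} if
\[
\sup_{t\in\RR}\big|\PP_{g\in G}(f(g)\le t)-\PP(N(0,1)\le t)\big|\le\epsilon .
\]
A nonzero $f$ is \emph{irreducible of type $\rho$} if its right translates span a real irreducible representation isomorphic to $\rho$. Right translations are automorphisms of a Cayley graph with edges $(g,sg)$, so every eigenspace is spanned by irreducible functions. We write $d_{\min}$ and $d_{\max}$ for the least and greatest dimension of a nontrivial complex irreducible representation of $G$. The notation $X\lesssim Y$ means $X\le CY$, and unspecified constants $c,C>0$ are absolute.

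A \emph{uniformly random Cayley graph} is obtained by placing each set $\{s,s^{-1}\}$ with $s\ne1$ in the generating set independently with probability $1/2$. Our first theorem answers Question~\ref{qn:main} for the irreducible eigenfunctions on simple groups.

\begin{theorem}\label{thm:simple}
Let $\epsilon>0$, and let $G$ be a nonabelian finite simple group that is sufficiently large in terms of $\epsilon$. With probability at least $1-\epsilon$, a uniformly random Cayley graph on $G$ has both of the following properties.
\begin{enumerate}
\item[(a)] Every nonconstant normalized irreducible eigenfunction $f$ is $\epsilon$-Gaussian and satisfies $\norm f_\infty\ge c\sqrt{\log d_{\min}}$.
\item[(b)] Every nonzero function in the eigenspace of the second largest eigenvalue is irreducible and nonconstant.
\end{enumerate}
\end{theorem}

Since $d_{\min}\to\infty$, almost no Cayley graph on a large simple group has a bounded eigenbasis. This includes complex eigenbases, as one sees by taking real and imaginary parts. For $G=\mathrm{PSL}_2(q)$ we have $d_{\min}\gtrsim n^{1/3}$. Thus the upper bound $O(\sqrt{\log n})$ of~\cite[Theorem~1.3]{SSZ22} has the correct order, and on these groups it is attained by almost every graph. By the Cram\'er--Wold device, the theorem also shows that \emph{every} spectral drawing of a typical graph, made from two orthonormal functions in the second eigenspace, is close in distribution to a standard Gaussian in the plane.

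\subsection{Arbitrary groups}

Random weights remove accidental coincidences between eigenvalues, and they let us treat all eigenfunctions on all groups. The \emph{Gaussian Cayley graph} (cf.~\cite{BKMZ24}) gives the edge $(g,sg)$ the weight $\zeta_s+\zeta_{s^{-1}}$, where the $\zeta_s$, $s\in G$, are independent standard normal variables. For a real irreducible representation $\rho$ of dimension $d$ with character $\chi$, put
\[
\kappa(\rho)=d^{-2}\,\EE_{g,h\in G}\,\chi(g^{-1}hgh^{-1})^2 .
\]
This quantity is small when a random commutator is far from being scalar.

\begin{theorem}\label{thm:general}
For every finite group $G$, almost surely all eigenfunctions of the Gaussian Cayley graph are irreducible. Let $\rho$ be a real irreducible representation of dimension $d$. Each of the following holds with probability at least $1-e^{-\sqrt d}$.
\begin{enumerate}
\item[(a)] Every normalized eigenfunction $f$ of type $\rho$ satisfies $\norm f_\infty\ge c\sqrt{\log d}$.
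\item[(b)] Every normalized eigenfunction of type $\rho$ is $\epsilon$-Gaussian, provided that $\kappa(\rho)$ is sufficiently small in terms of $\epsilon$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in (b). In the real Pauli group on $\RR^{2^m}$, where $\kappa=1$, about half of the elements are skew-symmetric matrices. Every eigenspace of this type contains a function $g\mapsto\ang{a,ga}$, and that function vanishes on all of them.

\begin{corollary}\label{cor:berry}
For every $\epsilon>0$ and every sufficiently large nonabelian finite simple group, with probability at least $1-\epsilon$ every nonconstant normalized eigenfunction of the Gaussian Cayley graph is $\epsilon$-Gaussian.
\end{corollary}

The authors of~\cite{SSZ22} also asked which groups have bounded eigenbases, singling out nilpotent and affine groups. In the weighted setting we obtain a sharp quantitative answer, assuming boundedness only for typical weights.

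\begin{corollary}\label{cor:inverse}
If the Gaussian Cayley graph on $G$ has a $C$-bounded real or complex eigenbasis with probability at least $1/2$, then $G$ has an abelian subgroup of index at most $e^{O(C^2)}$.
\end{corollary}

The groups $\mathrm{PSL}_2(q)$ show that Theorem~\ref{thm:general}(a) and Corollary~\ref{cor:inverse} are optimal up to the constants, since the proof of the upper bound in~\cite{SSZ22} allows weights. Geometrically, Theorem~\ref{thm:general}(a) says that for every finite irreducible subgroup of $O(d)$, the orbit of a random unit vector has width $\gtrsim\sqrt{(\log d)/d}$. This is an average-case lower bound to set beside Green's worst-case upper bound $O(1/\sqrt{\log d})$~\cite{Gre20}.

Here is the main difficulty. An irreducible eigenspace consists of the functions $g\mapsto\ang{a,\rho(g)v}$, where $a\in\RR^d$ is determined by the graph and $v\in\RR^d$ is arbitrary. There are as many free parameters as random ones, so a union bound over $v$ fails. In Section~\ref{sec:gaussian} we bury $v$ in so much noise that it reveals little about $a$, and show that the statistics of the eigenfunction can still be recovered. In Section~\ref{sec:large} we use Gaussian isoperimetry to produce test functions that force large values. Section~\ref{sec:graphs} transfers both results to graphs.

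Two limitations remain. For unweighted graphs we prove irreducibility only for the second eigenspace, so Theorem~\ref{thm:simple} does not cover sums of irreducible eigenfunctions whose eigenvalues happen to coincide. Also, all of our graphs are dense.

\begin{question}
Does the conclusion of Theorem~\ref{thm:simple} hold for Cayley graphs of $\mathrm{PSL}_2(q)$ with a bounded number of random generators?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Real representations}

Let $\rho\colon G\to O(d)$ be irreducible over $\RR$, and abbreviate $\rho(g)v$ to $gv$. The matrices commuting with $\rho$ form a division algebra $\KK$ isomorphic to $\RR$, $\mathbb C$, or $\mathbb H$. It has a basis $J_0=I,J_1,\dots$ of one, two, or four orthogonal matrices such that the vectors $J_jv$ are orthonormal for every unit vector $v$. For $a,v\in\RR^d$ define
\[
f_{a,v}(g)=\sqrt d\,\ang{a,gv}.
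\]
The operator $\EE_g\,\rho(g)\otimes\rho(g)$ is the orthogonal projection onto $\KK$, which gives the Schur orthogonality relations
\begin{equation}\label{eq:schur}
\ang{f_{b,u},f_{a,v}}=\sum_j\ang{b,J_ja}\ang{u,J_ju'}\Big|_{u'=v},
\qquad \norm{f_{a,v}}_2=\abs a\abs v .
\end{equation}
For $F\colon G\to\mathbb C$ write $\wh F=\EE_gF(g)\rho(g)$. By~\eqref{eq:schur} and duality,
\begin{equation}\label{eq:bessel}
d\,\norm{\wh F}_\op^2\le\norm F_2^2,\qquad
d\,\norm{\wh F}_\HS^2\le4\norm F_2^2,\qquad
\norm\chi_2\le2,
\end{equation}
where the operator norm is taken over real unit vectors.

Expand $\chi^2=\sum_\psi m_\psi\psi$ in complex irreducible characters. Then $\sum m_\psi\psi(1)=d^2$, and the trivial character has multiplicity $\dim\KK$. By Frobenius's formula, the mean of $\psi$ at a random commutator is $1/\psi(1)$. Hence, for nontrivial $\rho$,
\begin{equation}\label{eq:kappa}
d^{-2}\le\kappa(\rho)=d^{-2}\sum_\psi m_\psi/\psi(1)\le 5d_{\min}^{-2}.
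\end{equation}

\subsection{Eigenspaces}\label{subsec:eigenspaces}

For $a\ne0$, the space $V_a=\{f_{a,v}:v\in\RR^d\}$ is a copy of $\rho$ under right translation, and it depends only on $\KK a$. The spaces $V_a$ and $V_b$ are orthogonal if $b\perp\KK a$ or if they come from inequivalent representations. Together these spaces span all functions on $G$. The normalized irreducible functions of type $\rho$ are exactly the $f_{a,v}$ with $\abs a=\abs v=1$.

For symmetric weights $\omega\colon G\to\RR$, the adjacency operator $Af(g)=\sum_s\omega(s)f(sg)$ satisfies
\[
Af_{a,v}=f_{A_\rho a,v},\qquad\text{where }A_\rho=\sum_s\omega(s)\rho(s).
\]
So $f_{a,v}\neq0$ is an eigenfunction if and only if $a$ is an eigenvector of the symmetric matrix $A_\rho$. The $\lambda$-eigenspace of $A$ is the sum of the $V_a$ over all $\rho$ and $a$ with $A_\rho a=\lambda a$.

\subsection{Gaussian vectors}

Let $\gamma$ be the law $N(0,I/d)$ on $\RR^d$, and let $z\sim\gamma$. We use the following standard inequalities (see, e.g.,~\cite{BLM13}):
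\begin{align}
\PP\big(\Phi(z)\ge\EE\Phi(z)+t\big)&\le e^{-dt^2/(2K^2)}&&\text{if $\Phi$ is real and $K$-Lipschitz},\label{eq:conc}\\
\Var\Phi:=\EE\abs{\Phi(z)-\EE\Phi(z)}^2&\le d^{-1}\,\EE\norm{\nabla\Phi(z)}_\HS^2&&\text{if $\Phi$ is locally Lipschitz},\label{eq:poincare}\\
\PP\big(\dist(z,S)\ge t\big)&\le e^{-dt^2/2}&&\text{if }\gamma(S)\ge1/2.\label{eq:iso}
\end{align}
In~\eqref{eq:poincare} the function may be vector-valued. Applying Cauchy--Schwarz to the density of $z+v$ gives
\begin{equation}\label{eq:shift}
\gamma(S)\ge\PP(z+v\in S)^2\,e^{-d\abs v^2}.
\end{equation}
For an orthogonal matrix $O$, we also have
\begin{equation}\label{eq:quadratic}
\EE\big(\ang{z,Oz}-d^{-1}\Tr O\big)^4\lesssim d^{-2}.
\end{equation}

Call a set $B$ of unit vectors \emph{$R$-negligible} if
\[
\PP\big(\dist(z,B)\le1/R\big)\le e^{-d/R}.
\]
This property persists when $R$ increases, and we always assume that $R$ exceeds a large absolute constant. If $R^{10}\le d$, then $\big|\abs z-1\big|\le1/(2R)$ with probability at least $1/2$, independently of $z/\abs z$. So for an $R$-negligible $B$ and a uniformly random unit vector $a$,
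\begin{equation}\label{eq:sphere}
\PP\big(\dist(a,B)\le1/(2R)\big)\le2e^{-d/R}.
\end{equation}

\section{Gaussian value distribution}\label{sec:gaussian}

The goal of this section is to show that, for nearly all $a$, the whole space $V_a$ is Gaussian.

\begin{proposition}\label{prop:gaussian}
For every $\epsilon>0$ there are $R$ and $\kappa_0>0$ with the following property. If $\kappa(\rho)\le\kappa_0$, then the set of unit vectors $a$ such that $f_{a,v}$ fails to be $\epsilon$-Gaussian for some unit vector $v$ is $R$-negligible.
\end{proposition}

In this section $o(1)$ refers to the limit $\kappa=\kappa(\rho)\to0$, which forces $d\to\infty$ by~\eqref{eq:kappa}.

\subsection{A consequence of noncommutativity}

For $F\colon G\to\RR$, define the seminorm
\[
\norm F_\triangle=\sup\big|\EE_{g,h}\,F_1(g)F_2(h)F_3(g^{-1}h)F(gh^{-1})\big|,
\]
where the supremum is over complex functions with $\norm{F_1}_\infty,\norm{F_2}_\infty,\norm{F_3}_2\le1$. Then $\norm F_\triangle\le\norm F_2$. Similar averages on quasirandom groups were studied by Bergelson and Tao~\cite{BT14}. The next lemma is the only place where the commutators enter.

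\begin{lemma}\label{lem:triangle}
If $z\sim\gamma$, then $\EE\norm{f_{z,z}}_\triangle\lesssim(\kappa+1/d)^{1/16}$.
\end{lemma}

\begin{proof}
The mean $\EE f_{z,z}=\chi/\sqrt d$ has $L^2$ norm at most $2/\sqrt d$. Let $z'$ be an independent copy of $z$. Then $y=(z+z')/\sqrt2$ and $y'=(z-z')/\sqrt2$ are independent with law $\gamma$, and $f_{z,z}-f_{z',z'}=f_{y,y'}+f_{y',y}$. By Jensen's inequality,
\[
\EE\norm{f_{z,z}}_\triangle\le2/\sqrt d+2\,\EE\norm{f_{y,y'}}_\triangle .
\]

In the definition of $\norm F_\triangle$, substitute $g=kp$ and $h=kq$ with $k,p,q$ uniform. The factors $F_1,F_2,F_3$ then do not depend on $q,p,k$, respectively. Three applications of Cauchy--Schwarz, removing $F_3$ first, give
\[
\norm F_\triangle^8\le\EE\prod_{i,j,l\in\{0,1\}}F(s_{ijl}),\qquad s_{ijl}=k_lp_iq_j^{-1}k_l^{-1},
\]
where the six elements $p_i,q_j,k_l$ are independent and uniform.

Take $F=f_{y,y'}$. Given $y'$, its values are centered and jointly Gaussian, and $F(s)$ and $F(s')$ have covariance $\ang{y',s^{-1}s'y'}$. By Wick's formula and~\eqref{eq:quadratic},
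\[
\EE\norm{f_{y,y'}}_\triangle^8
\lesssim\sum_{s,s'}\EE\,\abs{y'}^6\abs{\ang{y',s^{-1}s'y'}}
\lesssim\sum_{s,s'}\big(d^{-2}\EE\chi(s^{-1}s')^2+1/d\big)^{1/2},
\]
where $s,s'$ run over pairs of the $s_{ijl}$ with different indices. If the indices $(i,j)$ differ, then $s^{-1}s'$ is uniform and $\EE\chi(s^{-1}s')^2\le4$. Otherwise $s'=ksk^{-1}$ with $s,k$ independent and uniform, so $\EE\chi(s^{-1}s')^2=\kappa d^2$.
\end{proof}

\subsection{Adding noise}

For $\xi\in\RR$, write $\psi(x,v)=\EE_g\,e^{i\xi f_{x,v}(g)}$. By~\eqref{eq:bessel},
\begin{equation}\label{eq:psi-lip}
\abs{\nabla_x\psi(x,v)}\le\abs\xi\abs v,\qquad\abs{\nabla_v\psi(x,v)}\le\abs\xi\abs x .
\end{equation}
The next proof uses the rotation of Maurey and Pisier~\cite{Pis86}. It also borrows an idea from adaptive data analysis~\cite{RZ20}: the bias of an adaptive choice can be limited by adding noise and bounding a relative entropy.

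\begin{lemma}\label{lem:noise}
For each fixed $\xi$ and $a\sim\gamma$, we have $\EE\sup_{\abs v=1}\abs{\psi(a,v)-e^{-\xi^2/2}}=o(1)$.
\end{lemma}

\begin{proof}
Let $v=v(a)$ be a measurable choice of a maximizer. Fix $L\ge1$, let $a,a',w$ be independent with law $\gamma$, and put
\[
u=v+Lw,\qquad H(x,u)=e^{\xi^2L^2\abs x^2/2}\,\psi(x,u).
\]
For fixed $x$ and $g$, the variable $f_{x,w}(g)$ is centered Gaussian with variance $\abs x^2$. Hence, for fixed $x$ and $v$,
\begin{equation}\label{eq:unbiased}
\EE_wH(x,u)=\psi(x,v),\qquad\EE_w\nabla_xH(x,u)=\nabla_x\psi(x,v).
\end{equation}

\emph{Step 1: both estimators have small variance.} Let $K$ denote constants depending only on $\xi$ and $L$. By~\eqref{eq:poincare} and~\eqref{eq:psi-lip},
\begin{equation}\label{eq:var-value}
\Var_wH(x,u)\le Ke^{K\abs x^2}/d .
\end{equation}
With $F=e^{i\xi f_{x,u}}$, we have
\[
\nabla_xH(x,u)=e^{\xi^2L^2\abs x^2/2}\Big(\xi^2L^2\psi(x,u)\,x+i\xi\sqrt d\;\EE_gF(g)\,gu\Big).
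\]
The derivative in $u$ of the expression in parentheses is
\[
\xi^2L^2\,x(\nabla_u\psi)^\intercal+i\xi\sqrt d\,\wh F-\xi^2d\;\EE_gF(g)\,(gu)(g^{-1}x)^\intercal .
\]
The first two terms have squared Hilbert--Schmidt norms at most $\xi^6L^4\abs x^4$ and $4\xi^2$. For the third term, the squared norm is
\[
\xi^4d\;\EE_{g,h}F(g)\overline{F(h)}\,f_{u,u}(g^{-1}h)\,f_{x,x}(gh^{-1})\le\xi^4d\,\abs u^2\norm{f_{x,x}}_\triangle .
\]
So~\eqref{eq:poincare} gives
\begin{equation}\label{eq:var-grad}
\Var_w\nabla_xH(x,u)\le Ke^{K\abs x^2}\big(1/d+\norm{f_{x,x}}_\triangle\big).
\end{equation}

The bounds~\eqref{eq:var-value} and~\eqref{eq:var-grad} do not involve $v$. Their means over $x\sim\gamma$ are $o(1)$, by Lemma~\ref{lem:triangle}, Cauchy--Schwarz, and $\norm{f_{x,x}}_\triangle\le\abs x^2$. Consequently, if $x$ has law $\gamma$ and is any function of $(a,a')$, then~\eqref{eq:unbiased} and~\eqref{eq:psi-lip} give
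\begin{equation}\label{eq:step1}
\EE\abs{H(x,u)-\psi(x,v)}^2=o(1),\qquad\EE\abs{\nabla_xH(x,u)}^2\le\xi^2+o(1).
\end{equation}
The point is that the main term $\xi^2$ does not grow with $L$.

\emph{Step 2: rotating $a$ into $a'$.} For $0\le\theta\le\pi/2$, let
\[
x=a\cos\theta+a'\sin\theta,\qquad y=dx/d\theta=-a\sin\theta+a'\cos\theta .
\]
These vectors are independent with law $\gamma$, and together they determine $v$. Let $P$ be the law of $(x,y,u)$ and $Q$ the law of $(x,y,Lw)$. The relative entropy of $P$ with respect to $Q$ is $d/(2L^2)$. If $e$ is a real unit vector depending only on the first and third coordinates, then $\sqrt d\ang{e,y}$ is standard normal under $Q$. The variational formula for relative entropy yields
\[
\frac d4\,\EE_P\ang{e,y}^2\le\frac d{2L^2}+\log\EE_Qe^{d\ang{e,y}^2/4}=\frac d{2L^2}+\log\sqrt2 .
\]
Apply this to the directions of the real and imaginary parts of $\nabla_xH(x,u)$. By Cauchy--Schwarz and~\eqref{eq:step1},
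\[
\EE\Big|\frac d{d\theta}H(x,u)\Big|\le\frac{2\sqrt2\,\abs\xi}L+o(1)
\]
uniformly in $\theta$. Integrating and using~\eqref{eq:step1} at both endpoints gives
\[
\EE\abs{\psi(a,v)-\psi(a',v)}\le5\abs\xi/L+o(1).
\]
Finally, $v$ is independent of $a'$. Given $v$, the variable $\psi(a',v)$ has mean $e^{-\xi^2/2}$, and its variance is at most $\xi^2/d$ by~\eqref{eq:poincare}. The lemma follows since $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
Characteristic functions of laws with second moment $1$ are $1$-Lipschitz. So by L\'evy's continuity theorem there are $\delta>0$ and a finite set $\Xi\subset[-K,K]$, depending only on $\epsilon$, such that a normalized function is $\epsilon$-Gaussian whenever its characteristic function is within $\delta$ of $e^{-\xi^2/2}$ on $\Xi$. The function
\[
\Delta(x)=\max_{\xi\in\Xi}\,\sup_{\abs v=1}\abs{\psi(x,v)-e^{-\xi^2/2}}
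\]
is $K$-Lipschitz, so it is at least $\delta/2$ within distance $\delta/(2K)$ of the set in the proposition. By Lemma~\ref{lem:noise}, its mean under $\gamma$ is at most $\delta/4$ once $\kappa$ is small. Now apply~\eqref{eq:conc}.
\end{proof}

\section{Large values}\label{sec:large}

We next prove the sharp lower bound on the supremum norm, which needs no assumption on $\kappa$.

\begin{proposition}\label{prop:large}
If $R^{10}\le d$, then the set of unit vectors $a$ such that $\norm{f_{a,v}}_\infty\le c\sqrt{\log R}$ for some unit vector $v$ is $R$-negligible.
\end{proposition}

With $X$ standard normal, fix
\[
t=\sqrt{(\log R)/3},\qquad\phi(x)=\min\{1,\max\{x-t,0\}\},\qquad m=\EE\phi(X),\qquad\alpha=\EE X\phi(X).
\]
Since $R$ is large, we have $m\ge e^{-t^2}=R^{-1/3}$ and $1\ge\alpha\ge tm$. We will test $f_{a,v}$ against nonnegative functions $\phi(f_{b,u})$, using
\begin{equation}\label{eq:test}
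\norm{f_{a,v}}_\infty\cdot\EE_g\phi(f_{b,u}(g))\ge\ang{\phi(f_{b,u}),f_{a,v}}.
\end{equation}
We aim to make the mean on the left $O(m)$ and the right side $\gtrsim\alpha$. The choice of $(b,u)$ depends on how the orbit of $v$ is spread out.

\subsection{A dichotomy}

Define $\norm u_*=\big(d\,\EE_g\ang{u,gu}^4\big)^{1/8}$ and $\eta=R^{-1/4}$.

\begin{lemma}\label{lem:dichotomy}
The function $\norm\cdot_*$ is a norm, and $\EE\norm z_*\lesssim d^{-1/8}$ for $z\sim\gamma$. There is a set $\mathcal N$ of at most $\exp(Cd^{3/4}/\eta^2)$ unit vectors such that every unit vector $v$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\ang{u,v}\ge1/2$ for some $u\in\mathcal N$;
\item[(ii)] $\ang{v_1,v}\ge1/16$ for some $v_1$ with $\abs{v_1}\le1$ and $\norm{v_1}_*\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Pi=\EE_g\rho(g)^{\otimes4}$ is an orthogonal projection, so H\"older's inequality gives
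\[
d\,\abs{\Pi(u_1\otimes\dots\otimes u_4)}^2=d\,\EE_g\prod_i\ang{u_i,gu_i}\le\prod_i\norm{u_i}_*^2,
\]
with equality when the $u_i$ coincide. Expanding $(u+u')^{\otimes4}$ proves the triangle inequality. By~\eqref{eq:quadratic} and $\EE\chi^4\le d^2\,\EE\chi^2\le4d^2$, we have $\EE\norm z_*^8\lesssim1/d$.

Let $T=\{u:\norm u_*\le\eta\}$, with polar body $T^\circ$. Then $\EE\sup_{x\in T^\circ}\ang{z,x}=\EE\norm z_*/\eta$. By Sudakov's inequality, $T^\circ$ has a $1/4$-net of size at most $\exp(Cd^{3/4}/\eta^2)$. Normalize its nonzero points to obtain $\mathcal N$.

Given $v$, let $v_1$ be the nearest point of $T$, and put $v_0=v-v_1$. Then $\ang{v_0,u}\le\ang{v_0,v_1}$ for all $u\in T$. Taking $u=0$ shows that $\ang{v_0,v_1}\ge0$. Hence $\abs{v_0},\abs{v_1}\le1$, $v_0\in T^\circ$, and $\ang{v_1,v}\ge\abs{v_1}^2$. If $\abs{v_1}\ge1/4$, then (ii) holds. Otherwise $v$ is within $1/2$ of the net, and (i) holds.
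\end{proof}

\subsection{Test functions}

In case (i) there are few enough vectors $u$ for a union bound, and we take $b=a$.

\begin{lemma}\label{lem:structured}
Fix a unit vector $u$. With probability at least $1-e^{-cm^2d}$ over $z\sim\gamma$, we have $\norm{f_{a,v}}_\infty\ge t/8$ for all unit vectors $a,v$ with $\abs{a-z}\le1/R$ and $\ang{u,v}\ge1/2$.
\end{lemma}

\begin{proof}
Put
\[
y(z)=\EE_g\phi(f_{z,u}(g)),\qquad Y(z)=\sqrt d\;\EE_g\phi(f_{z,u}(g))\,g^{-1}z,
\]
so that $\ang{\phi(f_{a,u}),f_{a,v}}=\ang{Y(a),v}$. Since $g^{-1}z\sim\gamma$, we have $\EE y(z)=m$ and $\EE Y(z)=\alpha u$. By~\eqref{eq:schur} and~\eqref{eq:bessel}, the function $y$ is $1$-Lipschitz, and $Y$ is $3$-Lipschitz and bounded by $2$ on the ball of radius $2$.

Write $X_g=f_{z,u}(g)$. Almost everywhere,
\[
\nabla Y=\sqrt d\;\EE_g\phi(X_g)\rho(g)^\intercal+d\;\EE_g\phi'(X_g)\,(g^{-1}z)(gu)^\intercal .
\]
The first term has Hilbert--Schmidt norm at most $2$. The second has squared norm
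\begin{equation}\label{eq:jacobian}
d^2\,\EE_{g,h}\,\phi'(X_g)\phi'(X_h)\ang{z,gh^{-1}z}\ang{gu,hu}.
\end{equation}
The product $\phi'(X_g)\phi'(X_h)$ lies in $[0,1]$ and depends only on the projection of $z$ to the span of $gu$ and $hu$. Averaging first over the complementary projection gives
\[
d\,\big|\EE_z\,\phi'(X_g)\phi'(X_h)\ang{z,gh^{-1}z}\big|\le\abs{\chi(gh^{-1})}+4 .
\]
Since $\EE_{g,h}\ang{gu,hu}^2=1/d$, the mean of~\eqref{eq:jacobian} is at most $6\sqrt d$. So $\Var Y\lesssim d^{-1/2}$ by~\eqref{eq:poincare}.

Let $\bar z$ be the point nearest to $z$ in the ball of radius $2$. Then $\EE\abs{Y(\bar z)-\alpha u}\lesssim d^{-1/4}$, which is much smaller than $m$. By~\eqref{eq:conc}, with the stated probability we have $\abs{Y(\bar z)-\alpha u}\le m/8$ and $y(z)\le3m/2$. If a unit vector $a$ is within $1/R$ of $z$, then $\bar z=z$, and so $\abs{Y(a)-\alpha u}\le\alpha/4$ and $y(a)\le2m$. Now~\eqref{eq:test} gives $2m\norm{f_{a,v}}_\infty\ge\alpha/4$.
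\end{proof}

For case (ii), we show that $\phi(f_{b,u})$ acts like $\alpha f_{b,u}$ against all matrix coefficients at once. We need a special case of a moment estimate going back to Taqqu~\cite{Taq77}.

\begin{lemma}\label{lem:four}
Let $X_1,\dots,X_4$ be jointly Gaussian standard normal variables whose pairwise correlations are at most $r$ in absolute value. If $\EE h(X)=\EE Xh(X)=0$, then $\big|\EE\prod_ih(X_i)\big|\lesssim r^4\,\EE h(X)^4$.
\end{lemma}

\begin{proof}
By H\"older's inequality we may assume that $r\le1/12$. The joint law then has a square-integrable density with respect to the product law, so we may expand $h$ termwise in the orthonormal Hermite polynomials $h_k$, $k\ge2$. The diagram formula and the hypercontractive bound $\EE h_k(X)^4\le3^{2k}$ give
\[
\Big|\EE\prod_ih_{k_i}(X_i)\Big|\le r^{\sum k_i/2}\,\EE\prod_ih_{k_i}(X)\le\prod_i(3r)^{k_i/2}.
\]
The claim follows because $\sum_{k\ge2}(3r)^{k/2}\le6r$.
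\end{proof}

\begin{lemma}\label{lem:spread}
For a unit vector $u$, let $S_u$ be the set of $b\in\RR^d$ such that $\EE_g\phi(f_{b,u}(g))\le4m$ and
\[
\abs{\ang{\phi(f_{b,u})-\alpha f_{b,u},\,f_{a,v}}}\le C\norm u_*^2\qquad\text{for all unit vectors }a,v.
\]
If the absolute constant $C$ is large enough, then $\gamma(S_u)\ge1/2$.
\end{lemma}

\begin{proof}
Let $b\sim\gamma$. The first condition holds with probability at least $3/4$ by Markov's inequality. Put $F=\phi(f_{b,u})-m-\alpha f_{b,u}$. Since $f_{a,v}$ has mean zero, the second condition says that $\sqrt d\,\norm{\wh F}_\op\le C\norm u_*^2$.

Convolution by $F$ sends $f_{a,v}$ to $f_{\wh Fa,v}$. So it has at least $d$ singular values that are at least $\norm{\wh F}_\op$. Summing the fourth powers of its singular values, we find
\[
d\,\norm{\wh F}_\op^4\le\EE_{p,p',q,q'\in G}\,F(pq^{-1})F(p'q^{-1})F(p'q'^{-1})F(pq'^{-1}).
\]
Any two of the four arguments are independent and uniform, and $f_{b,u}(g)$ and $f_{b,u}(h)$ have correlation $\ang{gu,hu}$. By Lemma~\ref{lem:four}, the mean of the right side over $b$ is $\lesssim\EE_g\ang{u,gu}^4=\norm u_*^8/d$. Apply Markov's inequality again.
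\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $z\sim\gamma$. We have $m^2d\ge dR^{-2/3}$, which is much larger than $d^{3/4}/\eta^2$. So the conclusion of Lemma~\ref{lem:structured} holds for all $u\in\mathcal N$, except with probability $\frac12e^{-d/R}$.

Call $w\in\RR^d$ \emph{spread} if $1/2\le\abs w\le2$ and $\norm w_*\le\eta$. Call $w$ \emph{bad for $z$} if it is spread and $\dist(z,S_{w/\abs w})\ge1/200$. Put $\tau=1/600$. By Lemma~\ref{lem:spread} and~\eqref{eq:iso}, each $w$ is bad for $z$ with probability at most $e^{-4\tau^2d}$. By Fubini's theorem and Markov's inequality,
\begin{equation}\label{eq:few-bad}
\gamma\{w:w\text{ is bad for }z\}\le e^{-2\tau^2d}
\end{equation}
except with probability $e^{-2\tau^2d}\le\frac12e^{-d/R}$.

Fix $z$ with both properties, and let $a,v$ be unit vectors with $\abs{a-z}\le1/R$. It suffices to show that $\norm{f_{a,v}}_\infty\gtrsim t$. In case (i) of Lemma~\ref{lem:dichotomy} this is Lemma~\ref{lem:structured}. In case (ii), let $\Omega$ be the set of spread $w$ with
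\[
\ang{w,v}\ge\tau/32\qquad\text{and}\qquad\sum_j\ang{w,J_jv}^2\le4\tau^2 .
\]
A vector $w'\sim\gamma$ typically has length close to $1$, satisfies $\norm{w'}_*\lesssim d^{-1/8}$, and has inner products $O(d^{-1/2})$ with the $J_jv$. Since $\eta\ge d^{-1/40}$, it follows that $w'+\tau v_1\in\Omega$ with probability at least $1/2$. Thus $\gamma(\Omega)\ge\frac14e^{-\tau^2d}$ by~\eqref{eq:shift}, and by~\eqref{eq:few-bad} some $w\in\Omega$ is not bad for $z$.

Let $u=w/\abs w$, and choose $b\in S_u$ with $\abs{b-a}\le1/128$. By~\eqref{eq:schur},
\[
\ang{f_{b,w},f_{a,v}}=\ang{w,v}+\sum_j\ang{b-a,J_ja}\ang{w,J_jv}\ge\frac\tau{32}-\frac{2\tau}{128}=\frac\tau{64}.
\]
Finally,~\eqref{eq:test} and the definition of $S_u$ give
\[
4m\norm{f_{a,v}}_\infty\ge\alpha\tau/128-4C\eta^2\gtrsim tm,
\]
because $\eta^2=R^{-1/2}$ is much smaller than $m$.
\end{proof}

\section{Random Cayley graphs}\label{sec:graphs}

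It remains to show that the eigenvectors of $A_\rho$ avoid negligible sets, and to control the multiplicities.

\subsection{Gaussian weights}

For the Gaussian Cayley graph, $A_\rho$ equals $\sqrt{2n}\,W$, where
\[
W=(2n)^{-1/2}\sum_s\zeta_s\big(\rho(s)+\rho(s)^\intercal\big).
\]
By~\eqref{eq:schur}, the sum $\sum_s\zeta_s\rho(s)$ is an isotropic Gaussian element of the algebra of matrices commuting with $\KK$. So $W$ is a GOE, GUE, or GSE matrix of size $d/\dim\KK$, viewed as a real matrix, with $\EE\Tr W^2=d+O(1)$. We use three standard facts about these ensembles.
\begin{itemize}
\item The law of $W$ is invariant under conjugation by a compact subgroup of $O(d)$ that is transitive on the sphere.
\item We have $\norm W_\op\le C$ with probability at least $1-e^{-d}$.
\item An interval of length $\ell\ge d^{-1/2}$ contains $O(\ell d)$ eigenvalues in expectation. This follows, for example, from eigenvalue rigidity~\cite{BEY14}.
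\end{itemize}

\begin{lemma}\label{lem:wigner}
Let $R^{10}\le d$, and let $B$ be $R$-negligible. With probability at least $1-e^{-d/(4R)}$, we have $\abs{(W-\lambda)a}\ge R^{-4}$ for all $a\in B$ and $\lambda\in\RR$.
\end{lemma}

\begin{proof}
Put $\delta=R^{-2}$. We may assume that $\norm W_\op\le C$ and $\abs\lambda\le C+1$. Fix $O(1/\delta)$ intervals $I$ of length $4\delta$ such that each $[\lambda-\delta,\lambda+\delta]$ lies in one of them, and let $E_I$ be the corresponding spectral subspaces of $W$.

Let $h_I(x)=\max\{0,1-\dist(x,I)/\delta\}$. By~\eqref{eq:bessel} and the Hoffman--Wielandt inequality, $\Tr h_I(W)$ is an $O(1/\delta)$-Lipschitz function of $(\zeta_s)$. Its mean is $O(\delta d)$. So $\dim E_I\lesssim\delta d$ except with probability $e^{-c\delta^4d^2}\le e^{-d}$. When this holds for all $I$, the union of the unit spheres of the $E_I$ has a $1/(4R)$-net of size at most $C\delta^{-1}(12R)^{C\delta d}\le e^{d/(2R)}$.

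Conjugate $W$ by an independent Haar-random element of the invariance group. This preserves its law and makes each net point uniform on the sphere. By~\eqref{eq:sphere}, no net point is within $1/(2R)$ of $B$, except with probability $2e^{-d/(2R)}$. On the other hand, a unit vector $a$ with $\abs{(W-\lambda)a}<R^{-4}$ is within $R^{-2}$ of some $E_I$, and therefore within $1/(2R)$ of the net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The matrices $A_\rho$ for inequivalent $\rho$ are independent. Their eigenvalues have continuous laws and are almost surely simple over $\KK$. So almost surely every eigenspace is a single $V_a$.

For (a), combine Lemma~\ref{lem:wigner} with Proposition~\ref{prop:large} for $R=d^{1/10}$. When $d$ is bounded, (a) follows from $\norm f_\infty\ge1$ after decreasing $c$. For (b), use Proposition~\ref{prop:gaussian} instead, noting that $d$ is large in terms of $\epsilon$ by~\eqref{eq:kappa}.
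\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Apply Theorem~\ref{thm:general}(a) to a representation with $d\ge d_{\max}$. With probability greater than $1/2$, some eigenspace has all of its normalized complex functions of supremum norm $\gtrsim\sqrt{\log d_{\max}}$. Hence $d_{\max}\le e^{O(C^2)}$. By a theorem of Cossey, Halasi, Mar\'oti, and Nguyen~\cite{CHMN15}, every finite group has an abelian subgroup of index at most $d_{\max}^8$.
\end{proof}

\subsection{Unweighted graphs}

Let $j$ range over the sets $\{s,s^{-1}\}$ with $s\ne1$, and put
\[
X_j=n^{-1/2}\sum_{s\in j}\rho(s),\qquad M(x)=M_\rho(x)=\sum_jx_jX_j .
\]
For a uniformly random Cayley graph and nontrivial $\rho$, we have $A_\rho=\frac12(\sqrt n\,M(\sigma)-I)$, where $\sigma$ is a vector of independent uniform signs. For $\abs a,\abs b\le1$, the relation~\eqref{eq:schur} gives
\begin{equation}\label{eq:weak-var}
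\sum_j\ang{b,X_ja}^2\le2/d .
\end{equation}
Let $\iota$ be the proportion of involutions in $G$.

\begin{lemma}\label{lem:transfer}
Let $B$ be $R$-negligible, where
\begin{equation}\label{eq:range}
R^{50}\le\min\Big\{d,\ \frac{\sqrt n}d,\ \frac1{\iota\log(2d)}\Big\}.
\end{equation}
Then $M(\sigma)$ has an eigenvector in $B$ with probability at most $e^{-\sqrt d}$.
\end{lemma}

\begin{proof}
We interpolate between signs and Gaussians, as in universality proofs for spin glasses~\cite{CH06}. Let $\zeta=(\zeta_j)$ be standard Gaussian. The matrix $W$ has the law of $M(\zeta)+M'$ plus a scalar matrix, where $M'=n^{-1/2}\sum\zeta_s'\rho(s)$ is an independent Gaussian sum over the involutions. We have $\EE\norm{M'}_\op\le\sqrt{2\iota\log(2d)}$ by~\cite{Tro12}, and $\norm{M'}_\op$ is $d^{-1/2}$-Lipschitz in $\zeta'$. So Lemma~\ref{lem:wigner} and Gaussian concentration show that, with probability at least $1-e^{-d/R^9}$,
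\begin{equation}\label{eq:gap}
\abs{(M(\zeta)-\lambda)a}\ge R^{-4}/2\qquad\text{for all }a\in B,\ \lambda\in\RR .
\end{equation}
By~\eqref{eq:weak-var}, Hoeffding's inequality, and a net, there is an absolute $C_0$ such that $\norm{M(\sigma)}_\op\le C_0$ with probability at least $1-e^{-d}$.

Choose an $R^{-10}$-net $\mathcal M\subseteq B\times[-C_0,C_0]$ with at most $e^{Rd}$ points. Set $\beta=R^{10}d$ and
\[
h_{a,\lambda}(x)=\sqrt{1+\abs{(M(x)-\lambda)a}^2}-1,\qquad
\Phi(x)=\Big(\sum_{(a,\lambda)\in\mathcal M}e^{-\beta h_{a,\lambda}(x)}\Big)^{R^{-11}}.
\]
Always $\Phi\le e^{d/R^{10}}$, and~\eqref{eq:gap} implies $\Phi(\zeta)\le e^{-d/R^{10}}$. Hence $\EE\Phi(\zeta)\le2e^{-d/R^{10}}$. If $\norm{M(\sigma)}_\op\le C_0$ and $M(\sigma)$ has an eigenvector in $B$, then some $h_{a,\lambda}(\sigma)$ is $O(R^{-20})$, so $\Phi(\sigma)\ge e^{-Cd/R^{21}}$. By Markov's inequality, it now suffices to prove
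\begin{equation}\label{eq:compare}
\EE\Phi(\sigma)\le e^{Cd/R^{20}}\,\EE\Phi(\zeta).
\end{equation}

Each $h=h_{a,\lambda}$ satisfies $\abs{\partial_j^kh}\lesssim n^{-k/2}$ for $k=1,2,3$, and $\sum_j(\partial_jh)^2\le2/d$ by~\eqref{eq:weak-var}. Let $[\,\cdot\,]_x$ denote the average over $\mathcal M$ with weights proportional to $e^{-\beta h(x)}$. Differentiating three times gives $\abs{\partial_j^3\Phi}\lesssim\Phi D_j$, where
\[
D_j(x)=\beta^3n^{-1/2}\big[(\partial_jh)^2\big]_x+\beta^2n^{-3/2},
\qquad
\sum_jD_j(x)\le\frac{3R^{30}d^2}{\sqrt n}\le\frac{3d}{R^{20}} .
\]
Since $\beta\le\sqrt n$, changing $x_j$ by at most $2$ changes each weight by a bounded factor, and it changes $\partial_jh$ by $O(1/n)$. It therefore changes $\Phi D_j$ by a bounded factor.

Let $x=\sqrt r\,\sigma+\sqrt{1-r}\,\zeta$ for $0<r<1$. Gaussian integration by parts and the mean value theorem give, respectively,
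\[
\frac{\EE\,\zeta_j\partial_j\Phi(x)}{\sqrt{1-r}}=\EE\,\partial_j^2\Phi(x),\qquad
\frac{\EE\,\sigma_j\partial_j\Phi(x)}{\sqrt r}=\EE\,\partial_j^2\Phi(x)+O\big(\EE\,\Phi(x)D_j(x)\big).
\]
Subtracting and summing over $j$, we get $\big|\frac d{dr}\EE\Phi(x)\big|\lesssim dR^{-20}\,\EE\Phi(x)$. This proves~\eqref{eq:compare}.
\end{proof}

\subsection{The second eigenspace}

The following lemma holds for every finite group. It is in the spirit of the isolation lemma~\cite{MVV87}.

\begin{lemma}\label{lem:isolation}
Restrict the adjacency operator of a uniformly random Cayley graph to the functions of mean zero. Except with probability $O(d_{\max}\sqrt{(\log n)/n})$, its top eigenspace is a single $V_a$.
\end{lemma}

\begin{proof}
Let $\Lambda(x)$ be the maximum of $\ang{a,M_\rho(x)a}$ over all nontrivial $\rho$ and unit vectors $a$. The matrix Khintchine inequality~\cite{Tro12}, applied in the regular representation, gives $\EE\abs{\Lambda(\sigma)}\lesssim\sqrt{\log n}$.

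Let $(\rho,a)$ and $(\rho',a')$ be two maximizers at $\sigma$, possibly equal. Write the corresponding linear forms in $x$ as $\sum_j c_jx_j$ and $\sum_j c_j'x_j$. If $\sigma^j$ is $\sigma$ with its $j$th sign flipped, then
\[
\Lambda(\sigma^j)-\Lambda(\sigma)\ge\max\{-2\sigma_jc_j,-2\sigma_jc_j'\}=-\sigma_j(c_j+c_j')+\abs{c_j-c_j'}.
\]
The left side has mean zero. Summing over $j$, we obtain
\begin{equation}\label{eq:isolation}
\EE\sum_j\abs{c_j-c_j'}\le2\,\EE\Lambda(\sigma)\lesssim\sqrt{\log n}
\end{equation}
for any rule for choosing the two maximizers.

Whenever the top eigenspace is not a single $V_a$, choose them with $V_a\perp V_{a'}$, as we may by Section~\ref{subsec:eigenspaces}. The functions $\varphi(s)=\ang{a,\rho(s)a}$ and $\varphi'(s)=\ang{a',\rho'(s)a'}$ are then orthogonal. They are symmetric, bounded by $1$, and equal at the identity. Real irreducible representations have dimension at most $2d_{\max}$, so
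\[
\sum_j\abs{c_j-c_j'}=\sqrt n\,\norm{\varphi-\varphi'}_1\ge\frac{\sqrt n}2\norm{\varphi-\varphi'}_2^2\ge\frac{\sqrt n}{2d_{\max}} .
\]
Comparing with~\eqref{eq:isolation} proves the lemma.
\end{proof}

\subsection{Simple groups}

We use three known facts about nonabelian finite simple groups as $n\to\infty$.
\begin{enumerate}
\item[(S1)] The sum of $\psi(1)^{-2}$ over the nontrivial complex irreducible characters tends to $0$~\cite{LS05}. In particular $d_{\min}\to\infty$, and $\sum_\rho e^{-\sqrt{\dim\rho}}\to0$, where $\rho$ runs over the nontrivial real irreducible representations.
\item[(S2)] The group has at most $n^{0.41}$ conjugacy classes~\cite{FG12}. The Frobenius--Schur count of involutions and Cauchy--Schwarz then give $\iota\le n^{-1}\sum_\psi\psi(1)\le n^{-1/4}$.
\item[(S3)] We have $n/d_{\max}^2\ge d_{\min}^{\,c}\log n$.
\end{enumerate}
For the alternating group $A_k$, (S3) follows from $d_{\min}<k$ and the Vershik--Kerov bound $d_{\max}\le e^{-c\sqrt k}\sqrt{k!}$~\cite{VK85}. For a group of Lie type in characteristic $p$, with field parameter $q$ and ambient algebraic group of rank $r$, Larsen, Malle, and Tiep~\cite{LMT13} proved that $d_{\max}\lesssim(1+\log r)^C\abs G_p$, where $\abs G_p$ is the order of a Sylow $p$-subgroup. Then (S3) follows from the standard estimates $n\gtrsim q^r\abs G_p^2/r$, $d_{\min}\le q^{Cr}$, and $\log n\lesssim r^2\log q$.

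\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By (S2) and (S3), the choice $R=d_{\min}^{\,c'}$, with $c'>0$ a small absolute constant, satisfies~\eqref{eq:range} for every nontrivial $\rho$. We have $R\to\infty$, and $\kappa(\rho)\to0$ uniformly in $\rho$ by~\eqref{eq:kappa}. So for large $n$ the sets in Propositions~\ref{prop:gaussian} and~\ref{prop:large} are both $R$-negligible. Part (a) follows from Lemma~\ref{lem:transfer} and a union bound over $\rho$ using (S1).

With probability $1-o(1)$, the degree is at least $n/3$ and $\Lambda(\sigma)\le n^{1/4}$. In that case the second eigenspace is the top eigenspace among the functions of mean zero. Part (b) follows from Lemma~\ref{lem:isolation} and (S3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:berry}]
By~\eqref{eq:kappa}, Theorem~\ref{thm:general}(b) applies to every nontrivial $\rho$ once $n$ is large. Take a union bound using (S1).
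\end{proof}

\begin{thebibliography}{99}

\bibitem{BS19} \'A.~Backhausz and B.~Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. 47 (2019).

\bibitem{BKMZ24} A.~S.~Bandeira, D.~Kunisky, D.~G.~Mixon, and X.~Zeng, \emph{On the concentration of Gaussian Cayley matrices}, Appl. Comput. Harmon. Anal. 73 (2024).

\bibitem{BT14} V.~Bergelson and T.~Tao, \emph{Multiple recurrence in quasirandom groups}, Geom. Funct. Anal. 24 (2014).

\bibitem{Ber77} M.~V.~Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A 10 (1977).

\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BEY14} P.~Bourgade, L.~Erd\H{o}s, and H.-T.~Yau, \emph{Edge universality of beta ensembles}, Comm. Math. Phys. 332 (2014).

\bibitem{BY17} P.~Bourgade and H.-T.~Yau, \emph{The eigenvector moment flow and local quantum unique ergodicity}, Comm. Math. Phys. 350 (2017).

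\bibitem{BL24} N.~Burq and C.~Letrouit, \emph{Delocalized eigenvectors of transitive graphs and beyond}, arXiv:2407.12384.

\bibitem{CH06} P.~Carmona and Y.~Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006).

\bibitem{CHMN15} J.~P.~Cossey, Z.~Halasi, A.~Mar\'oti, and H.~N.~Nguyen, \emph{On a conjecture of Gluck}, Math. Z. 279 (2015).

\bibitem{DM26} A.~Dembo and T.~McKenzie, \emph{The Gaussian wave for graphs of finite cone type}, arXiv:2603.04386.

\bibitem{FG12} J.~Fulman and R.~Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{Gre20} B.~Green, \emph{On the width of transitive sets: bounds on matrix coefficients of finite groups}, Duke Math. J. 169 (2020).

\bibitem{LMT13} M.~Larsen, G.~Malle, and P.~H.~Tiep, \emph{The largest irreducible representations of simple groups}, Proc. Lond. Math. Soc. 106 (2013).

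\bibitem{LS05} M.~W.~Liebeck and A.~Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. 159 (2005).

\bibitem{MTZ23} M.~Magee, J.~Thomas, and Y.~Zhao, \emph{Quantum unique ergodicity for Cayley graphs of quasirandom groups}, Comm. Math. Phys. 402 (2023).

\bibitem{MVV87} K.~Mulmuley, U.~V.~Vazirani, and V.~V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica 7 (1987).

\bibitem{NSSZ23} A.~Naor, A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Cayley graphs that have a quantum ergodic eigenbasis}, Israel J. Math. 256 (2023).

\bibitem{Pis86} G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in Probability and analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{RZ20} D.~Russo and J.~Zou, \emph{How much does your data exploration overfit? Controlling bias via information usage}, IEEE Trans. Inform. Theory 66 (2020).

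\bibitem{SSZ22} A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Cayley graphs without a bounded eigenbasis}, Int. Math. Res. Not. IMRN (2022); arXiv:2005.04502.

\bibitem{Taq77} M.~S.~Taqqu, \emph{Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence}, Z. Wahrsch. Verw. Gebiete 40 (1977).

\bibitem{Tro12} J.~A.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012).

\bibitem{VK85} A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group}, Funct. Anal. Appl. 19 (1985).

\end{thebibliography}

\end{document}
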